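\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\NSS}{\mathrm{NSS}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Generalized torsion in amalgams via planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Cai and Clay for an amalgam to be generalized torsion-free, by cutting a planar surface along circles and arcs. We also give short proofs of their three applications, including the existence of a generalized torsion-free group with no left-ordering.
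\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A group is \textbf{left-orderable} if it has a total order preserved by left multiplication, and \textbf{bi-orderable} if it has one preserved by multiplication on both sides. A nontrivial element is a \textbf{generalized torsion element} if some nonempty product of its conjugates is trivial, and a group without such elements is \textbf{generalized torsion-free}, or GTF. A subgroup $C$ of a group $A$ is \textbf{relatively torsion-free}, or RTF, if $gc_1gc_2\dotsm gc_k\neq1$ whenever $g\in A\setminus C$, $k\geq1$ and $c_1,\dotsc,c_k\in C$. A \textbf{normal subsemigroup} of a group is a subset, possibly empty, that is closed under products and conjugation.

Generalized torsion is the basic obstruction to bi-orderability, and it is hard to exclude in a group that has no bi-ordering. Ito, Motegi and Teragaito \cite{IMT19} showed that free products of GTF groups are GTF. For amalgams, Cai and Clay proved the following criterion, which is the main theorem of \cite{CC25}.

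\begin{theorem}[Cai--Clay]\label{T:main}
Let $G=\ast_CG_i$ be the amalgam of groups $G_i$ $(i\in I)$ along a common subgroup $C$. Then $\bigcup_iG_i$ contains no generalized torsion element of $G$ if and only if each $G_i$ has a family $\mathcal F_i$ of normal subsemigroups such that:
\begin{enumerate}
\item the union of the members of $\mathcal F_i$ is $G_i\setminus\{1\}$, for all $i\in I$;
\item whenever $i,j\in I$ and $P\in\mathcal F_i$, some $Q\in\mathcal F_j$ has $Q\cap C=P\cap C$.
\end{enumerate}
If such families exist and $C$ is RTF in every $G_i$, then $G$ is GTF.
\end{theorem}

Their proof, the only one we know of, has two parts. For elements of the factors, they develop a cancellation theory of ``tamed'' products of conjugates, bound the length of such products from below, and show that a counterexample minimizing three successive quantities is tamed \cite[Sections 2--4]{CC25}. For the other elements they quote two theorems on stable commutator length: the spectral gap theorem of Chen and Heuer \cite{CH19}, and an upper bound from \cite{IMT19} proved by Bavard duality.

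Here both parts come from one picture. A product of conjugates is a map of a planar surface, and the splitting of $G$ cuts this surface along circles and arcs. For elements of the factors there are only circles, and an induction from the innermost circle outwards replaces the whole cancellation theory. For the other elements, a count of arcs contradicts the Euler characteristic of the surface. The proof uses only normal forms, van Kampen's theorem and transversality.

Cutting surfaces in this way is a standard technique, and \cite{CH19} applies it to both kinds of elements to study stable commutator length. The count of arcs is adapted from Chen's proof \cite[Section 2]{Ch18} of the Duncan--Howie theorem \cite{DH91} for free groups; see also \cite{IK18}. We observe that under the RTF hypothesis it applies directly to amalgams, with no need to put the surface in a normal form.

Cai and Clay used their criterion to settle three problems, and we reprove these results as well. First, they disproved a conjecture of Motegi and Teragaito \cite{MT17}.

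\begin{theorem}[Cai--Clay]\label{T:manifold}
Some closed, connected $3$-manifold has a fundamental group that is GTF but not bi-orderable.
\end{theorem}

For this theorem we follow their argument, but replace its appeals to slope detection \cite{BGH21} and to relative convexity by direct computations.

Second, they answered a question of Chiswell, Glass and Wilson \cite[Question 3]{CGW15}. We write $g^h=h^{-1}gh$.

\begin{theorem}[Cai--Clay]\label{T:onerelator}
The one-relator group $\langle a,b,d\mid a^{b^2}(a^b)^{-1}a=(a^{d^2})^{-1}a^da^{-1}\rangle$ is GTF but not bi-orderable.
\end{theorem}

Like them, we use the Magnus expansion. We choose normal subsemigroups whose intersections with $C$ are permuted by every automorphism of $C$, so that there is no need to match them up case by case.

Third, they solved \cite[Problem 16.48]{Kourovka}.

\begin{theorem}[Cai--Clay]\label{T:nonLO}
Some GTF group is not left-orderable.
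\end{theorem}

Our example follows their design: two free groups are amalgamated along a small cancellation subgroup whose generators have prescribed signs. Two short lemmas take the place of the cancellation analysis in \cite[Section 7]{CC25}. One uses projections in a tree. The other adapts to semigroups Olshanskii's proof of the congruence extension property \cite{Ol95}.

\subsection{Organization of the manuscript}
Section \ref{S:notation} sets up the topology, and Section \ref{S:amalgams} proves Theorem \ref{T:main}. Sections \ref{S:manifold}, \ref{S:onerelator} and \ref{S:nonLO} prove Theorems \ref{T:manifold}, \ref{T:onerelator} and \ref{T:nonLO}, and can be read in any order.

\section{Notation and preparatory results}\label{S:notation}

We write $\NSS_G(E)$ for the normal subsemigroup of $G$ generated by a subset $E$. It consists of the nonempty products of conjugates of elements of $E$. From the normal form theorem for $G=\ast_CG_i$ \cite{Se80} we need two facts. Each $G_i$ embeds in $G$. An element that is not conjugate into a factor is conjugate to a product $a_1\dotsm a_l$ with $l\geq2$ and $a_j\in G_{i_j}\setminus C$, where $i_j\neq i_{j+1}$ for all $j$ modulo $l$.

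A loop in a path-connected space $X$ \textbf{represents} the elements of a conjugacy class of $\pi_1(X)$. Circles in the plane are oriented counterclockwise. Cutting a disc with holes along arcs from the holes to a base point gives the following familiar fact, which we use without comment.

\begin{lemma}
Let $S$ be a disc with $n\geq0$ holes. A map $\partial S\to X$ whose outer circle represents $g$ and whose inner circles represent $g_1,\dotsc,g_n$ extends over $S$ if and only if $g=g_1^{h_1}\dotsm g_n^{h_n}$ for some $h_1,\dotsc,h_n\in\pi_1(X)$.
\end{lemma}

We realize $G$ by the usual graph of spaces. Choose based, connected CW complexes $X_C$ and $X_i$ with fundamental groups $C$ and $G_i$, and based cellular maps $X_C\to X_i$ inducing the inclusions. Let $X$ be the union of their mapping cylinders along $X_C$, so that $\pi_1(X)=G$. Let $Z_i=X_C\times\{1/2\}$ be the middle level of the $i$th cylinder, and put $Z=\bigcup_iZ_i$. Then $Z$ cuts $X$ into \textbf{pieces}: a central piece that deformation retracts to $X_C$, and for each $i$ a piece that deformation retracts to $X_i$.

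Let $f\colon S\to X$ be a map of a compact surface with $f|_{\partial S}$ transverse to $Z$. By perturbing the cylinder coordinate away from $\partial S$, we always arrange that $f$ is transverse to $Z$. Then $f^{-1}(Z)$ consists of finitely many disjoint circles and properly embedded arcs, and the two sides of each are sent to the two sides of some $Z_i$.

\section{Generalized torsion in amalgams}\label{S:amalgams}

We begin with the elements of the factors. The next statement is \cite[Theorem 4.1]{CC25}.

\begin{proposition}\label{P:circles}
For each $i\in I$ let $P_i$ be a normal subsemigroup of $G_i$, and suppose that $Q=P_i\cap C$ does not depend on $i$. Then $G_i\cap\NSS_G(\bigcup_jP_j)=P_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $g\in G_i$ be a product of $n\geq1$ conjugates of elements of $\bigcup_jP_j$. We must show that $g\in P_i$. There is a map $f\colon S\to X$ of a disc with $n$ holes such that the outer circle maps to $X_i$ and represents $g$, while each inner circle maps to some $X_j$ and represents an element of $P_j$. As $f(\partial S)$ misses $Z$, the set $f^{-1}(Z)$ consists of circles, and each represents a conjugacy class of $C$. A circle that surrounds no hole represents $1$, since $C$ embeds in $G$.

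We claim that a circle $\sigma$ that surrounds a hole represents an element of $Q$. By induction, assume this for the circles inside $\sigma$. The region immediately inside $\sigma$ maps to a single piece of $X$. If this is the piece of $X_j$, then every inner boundary circle of the region represents an element of $P_j\cup\{1\}$, and at least one represents an element of $P_j$. So $\sigma$ represents a nonempty product of $G_j$-conjugates of elements of $P_j$, and hence an element of $P_j\cap C=Q$. For the central piece, argue in the same way with $C$ and $Q$ in place of $G_j$ and $P_j$. This proves the claim.

The outermost region maps to the piece of $X_i$, and the same reasoning gives $g\in P_i$.
\end{proof}

The remaining elements are handled by counting arcs.

\begin{proposition}\label{P:arcs}
If $C$ is RTF in every $G_i$, then every generalized torsion element of $G$ is conjugate into a factor.
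\end{proposition}

\begin{proof}
Otherwise there is a generalized torsion element $a_1\dotsm a_l$ as in Section \ref{S:notation}. Represent it by the loop $\gamma$ which, for each $j$ in turn, runs from $X_C$ to $X_{i_j}$ along the segment of base points, traverses $a_j$, and returns. Label the crossings of $\gamma$ with $Z$ by $1,\dotsc,2l$ in order, and let $\gamma_p$ be the subpath from crossing $p$ to the next crossing. Each $\gamma_p$ is either a loop at the base point of some $Z_{i_j}$ representing $a_j$, or a path between different components of $Z$.

Since a product of $n\geq1$ conjugates of our element is trivial, there is a map $f\colon S\to X$ of an oriented sphere with $n$ holes that restricts to $\gamma$ on each oriented boundary circle. Let $e$ be the number of arcs in $f^{-1}(Z)$; we ignore the circles. The ends of the arcs inherit labels, and each label occurs $n$ times. The oriented boundary of $S$ crosses an arc in opposite directions at its two ends, so \emph{the two ends of an arc have different labels}. In particular, exactly $e-n$ arcs have no end labelled $1$.

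Cut $S$ along the arcs, and suppose that $d$ of the resulting regions are discs. The oriented boundary of such a disc reads
\[
\gamma_{p_1}\delta_1\gamma_{p_2}\delta_2\dotsm\gamma_{p_k}\delta_k\qquad(k\geq1),
\]
where the $\delta_r$ are arcs, indexed modulo $k$. Each arc maps to a based loop in one component of $Z$, and so gives an element $c_r\in C$. If all the $p_r$ were equal to $p$, then $\gamma_p$ would begin and end in the same component of $Z$. It would therefore represent some $a_j$, and the disc would give $a_jc_1\dotsm a_jc_k=1$, contrary to the RTF hypothesis.

Hence $p_r<p_{r+1}$ for some $r$. The arc $\delta_r$ then runs from the label $p_r+1\geq2$ to the label $p_{r+1}\geq p_r+1$. Thus the boundary of every disc traverses some arc with no end labelled $1$, from its smaller label to its larger one. The boundaries of the regions traverse each arc just once in each direction, so $d\leq e-n$. The regions other than discs have Euler characteristic at most $0$, and we reach the contradiction
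\[
2-n=\chi(S)\leq d-e\leq-n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that the families exist, and let $g\in G_i\setminus\{1\}$. Choose $P_i\in\mathcal F_i$ containing $g$, and for each $j\neq i$ choose $P_j\in\mathcal F_j$ with $P_j\cap C=P_i\cap C$. Since $1\notin P_i$, Proposition \ref{P:circles} shows that $1\notin\NSS_G(\{g\})$. So $g$ is not a generalized torsion element.

Conversely, if $\bigcup_jG_j$ contains no generalized torsion element of $G$, then the families
\[
\mathcal F_i=\bigl\{G_i\cap\NSS_G(\{g\})\bigm| 1\neq g\in\textstyle\bigcup_jG_j\bigr\}
\]
satisfy (1) and (2). The final assertion follows from Proposition \ref{P:arcs}.
\end{proof}

\subsection{Two tools for the applications}
A \textbf{cone} is a normal subsemigroup that does not contain $1$. Given a subgroup $C$ of $A$, the \textbf{trace} of a cone $P\subseteq A$ is $P\cap C$. For an automorphism $\theta$ of $C$, let $A\ast_\theta A$ be the amalgam of two copies of $A$ in which each $c\in C$ in the first copy is identified with $\theta(c)$ in the second. All three examples have this form. Using the same family in both factors, Theorem \ref{T:main} gives the following.

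\begin{corollary}\label{C:double}
Suppose that $C$ is RTF in $A$, and that $A\setminus\{1\}$ is covered by a family of cones whose traces are permuted by $\theta$. Then $A\ast_\theta A$ is GTF.
\end{corollary}

\begin{lemma}\label{L:fixed}
The fixed subgroup of an endomorphism $\psi$ of a bi-orderable group is RTF.
\end{lemma}

\begin{proof}
Let $u=gc_1\dotsm gc_k$, where $\psi$ fixes the $c_j$ but not $g$. Choose a bi-ordering with $\psi(g)>g$. Then $\psi(u)>u$, so $u\neq1$.
\end{proof}

We will also use that free groups are bi-orderable, and that a nontrivial finitely generated bi-orderable group maps onto $\Z$; see \cite{CR16}.

\section{A GTF 3-manifold group which is not bi-orderable}\label{S:manifold}

Let $M$ be the exterior of the figure eight knot, let $A=\pi_1(M)$, and let $C=\langle\mu,\lambda\rangle\cong\Z^2$ be generated by a meridian and a longitude. Let $h\colon A\to\Z$ be the abelianization, with $h(\mu)=1$. We use three known facts.
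\begin{enumerate}
\item[(i)] $M$ fibres over the circle with fibre a once-punctured torus. Thus $F=\ker h$ has a free basis $x,y$ with $\lambda=x^{-1}y^{-1}xy$, and conjugation by $\mu$ is induced by an orientation-preserving homeomorphism of the fibre.
\item[(ii)] $A$ is bi-orderable \cite{PR03}.
\item[(iii)] If $K$ is the normal closure of $\mu\lambda$, then $A/K$ is nontrivial and torsion-free. Indeed, $+1$ surgery on the knot gives an aspherical Seifert fibred space over the $(2,3,7)$ orbifold \cite[Chapter 4]{Th80}.
\end{enumerate}

\begin{lemma}\label{L:halfplane}
Some cone $U$ of $A$ has as its trace an open half-plane of $C$ bounded by $\langle\mu\lambda\rangle$.
\end{lemma}

\begin{proof}
Give the interior of the fibre a complete hyperbolic metric in which $x$ and $y$ pair the opposite sides of an ideal quadrilateral. Its vertices, in cyclic order, are $p$, $xp$, $q=xyp=yxp$ and $yp$, where $p$ is the unique fixed point of the parabolic $\lambda$. By Nielsen's theorem, lifts of the monodromy extend to homeomorphisms of the circle at infinity $\R/\Z$. So the action of $F$ on this circle extends to an orientation-preserving action of $A$. Since $H^2(A;\Z)=0$, it lifts to an action on $\R$ commuting with integer translations.

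The group $C$ centralizes $\lambda$ and so fixes $p$. For a lift $\tilde p$ of $p$, we therefore have $c\tilde p=\tilde p+\tau(c)$ for a homomorphism $\tau\colon C\to\Z$. As $\lambda$ is a commutator, we may compute $\tau(\lambda)$ from any lifts of $x$ and $y$. Choose them, and a lift of $q$, so that $\tilde p<\tilde x\tilde p<\tilde q<\tilde y\tilde p<\tilde p+1$. Then $\tilde x\tilde y\tilde p$ lies in $(\tilde x\tilde p,\tilde x\tilde p+1)$, so it equals $\tilde q$. Likewise $\tilde y\tilde x\tilde p=\tilde q+1$. Hence $\tau(\lambda)=-1$.

As in \cite{BGH21,CC25}, we modify the action by composing each $g\in A$ with translation by $-\tau(\mu\lambda)h(g)$. For the new action $\tau(\lambda)=-1$ and $\tau(\mu\lambda)=0$. The set $U=\{g\in A\mid gt>t\text{ for all }t\in\R\}$ is a cone with trace $\{c\in C\mid\tau(c)>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:manifold}]
Let $\theta$ be the automorphism of $C$ that exchanges $\lambda$ and $\mu\lambda$. Then $G=A\ast_\theta A$ is the fundamental group of a closed manifold obtained by gluing two copies of $M$. Both longitudes vanish in $H_1(G)$, and hence so do both meridians. So $G$ is perfect and cannot be bi-orderable.

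The centralizer of $\lambda$ in $F$ is $\langle\lambda\rangle$, so its centralizer in $A$ is $C$. Thus $C$ is RTF by Lemma \ref{L:fixed}. Since $\mu$ normally generates $A$, it has infinite order in $A/K$ by (iii), and so $K\cap C=\langle\mu\lambda\rangle$. Let $P$ be the set of positive elements in a bi-ordering of $A$, and consider the cones
\[
P\cap F,\qquad\{g\mid h(g)>0\},\qquad P\cap K,\qquad U,
\]
together with their inverses. The first two and their inverses cover $A\setminus\{1\}$. Their traces are the two open rays of the line $\langle\lambda\rangle$ and the two open half-planes that it bounds. The other traces are the corresponding sets for $\langle\mu\lambda\rangle$. As $\theta$ exchanges these lines, Corollary \ref{C:double} applies.
\end{proof}

\section{A GTF one-relator group which is not bi-orderable}\label{S:onerelator}

We use the splitting of \cite[Section 6]{CC25}. Let $A$ be free on $a,b$. The normal closure $N$ of $a$ is free on the elements $a_i=a^{b^i}$ $(i\in\Z)$. Put $w=a_2a_1^{-1}a_0$ and $C=\langle a,w\rangle$. Replacing $a_2$ by $w$ gives another basis of $N$, so $C$ is a free factor of $N$. The group in Theorem \ref{T:onerelator} is $A\ast_\theta A$, where $\theta(a)=a^{-1}$ and $\theta(w)=w$.

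The Magnus expansion $a_i\mapsto1+X_i$ embeds $N$ in a ring of power series in noncommuting variables \cite[Section I.10]{LS77}. For $g\neq1$, let $L(g)$ be the first nonzero homogeneous term of positive degree in the expansion of $g$. Let $t$ be the shift $X_i\mapsto X_{i+1}$. The following rules are immediate from the expansion.
\begin{enumerate}
\item[(i)] $L(g^u)=L(g)$ for $u\in N$, and $L(g^b)=tL(g)$.
\item[(ii)] $L(gg')=L(g)+L(g')$ if the two summands have equal degree and nonzero sum.
\item[(iii)] $L(\psi(g))=\psi_*L(g)$ for an automorphism $\psi$ of $N$, where $\psi_*$ is the invertible linear change of variables that $\psi$ induces on the abelianization.
\end{enumerate}
Applying (iii) to $a_2\mapsto w$ shows that $L$ maps $C\setminus\{1\}$ into the $\Q$-algebra $B$ generated by $X_0$ and $X_2-X_1$.

Let $f\neq0$ be a homogeneous polynomial of positive degree in the $X_i$, with rational coefficients. Define $K_f$ to be the set of all $p(t)f$, where $p$ is a nonzero Laurent polynomial with nonnegative rational coefficients.

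\begin{lemma}\label{L:ray}
The set $K_f$ does not contain $0$, and $K_f\cap B$ is either empty or a single ray $\Q_{>0}f'$.
\end{lemma}

\begin{proof}
After a shift, the least and greatest indices of the variables in $f$ are $0$ and $j$. If the least and greatest exponents in $p$ are $r$ and $s$, then $X_r$ and $X_{j+s}$ both occur in $p(t)f$. So $p(t)f\neq0$, and $p(t)f\in B$ forces $0\leq r\leq s\leq2-j$. We show that all $p$ with $p(t)f\in B$ are proportional. This is clear if $j\geq2$.

If $j=1$, two nonproportional choices of $p$ would have $1$ in their span, giving $f\in B$. But the substitution $X_2\mapsto X_1$ fixes $f$ and maps $B$ into $\Q[X_0]$, a contradiction.

If $j=0$, then $p(t)f$ is a nonzero multiple of $p_0X_0^k+p_1X_1^k+p_2X_2^k$, where the $p_i\geq0$ are the coefficients of $p$. Homogeneous elements of $B$ of positive degree vanish at $(X_0,X_1,X_2)=(0,1,1)$. So $p_1+p_2=0$, and $p$ is constant.
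\end{proof}

\begin{proof}[Proof of Theorem \ref{T:onerelator}]
If $gc_1\dotsm gc_k=1$ with $c_j\in C$, then $g\in N$ because $A/N\cong\Z$. Lemma \ref{L:fixed}, applied to a retraction of $N$ onto $C$, then gives $g\in C$. So $C$ is RTF in $A$.

By (i), (ii) and Lemma \ref{L:ray}, the sets $P_f=\{g\in N\setminus\{1\}\mid L(g)\in K_f\}$ are cones of $A$. They cover $N\setminus\{1\}$, and their nonempty traces are exactly the sets
\[
E(c)=\{c'\in C\setminus\{1\}\mid L(c')\in\Q_{>0}L(c)\},\qquad c\in C\setminus\{1\}.
\]
Since $\theta$ extends to an automorphism of $N$, rule (iii) gives $\theta(E(c))=E(\theta(c))$. The sign of the exponent sum of $b$ divides $A\setminus N$ into two cones with empty trace. By Corollary \ref{C:double}, the group $A\ast_\theta A$ is GTF.

The obstruction to bi-orderability is that of \cite{CC25}, which comes from \cite{AT23}. The identity $(a_1w^ba_1^{-1})\,w=(a_1a_3a_1^{-1})\,a_0$ shows that $w$ and $a$ have the same sign in every bi-ordering of $A$. In a bi-ordering of $A\ast_\theta A$, the element $w$ would thus have the sign of both $a$ and $a^{-1}$, which is impossible.
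\end{proof}

\section{A GTF group which is not left-orderable}\label{S:nonLO}

In this section $A$ is free on $a,b$, and $T$ is its Cayley tree, with metric $d$.

\begin{definition}\label{D:sc}
A subgroup $C$ of $A$ has \textbf{small cancellation} if there are a $C$-invariant subtree $Y\subseteq T$ and an integer $D\geq1$ such that:
\begin{enumerate}
\item[(a)] if $g\in A\setminus C$, then $Y\cap gY$ contains no segment of length greater than $D$;
\item[(b)] each nontrivial element of $C$ moves every vertex of $T$ a distance at least $6D$.
\end{enumerate}
\end{definition}

\subsection{The construction}
Let $m=640$. Divide the integers in $(m,2m]$ into sixteen sets $J_{\epsilon,\delta}$ of size $40$, indexed by $\epsilon,\delta\in\{\pm1\}^2$. Let $C$ be generated by the sixteen words
\[
w_{\epsilon,\delta}=\prod_{k\in J_{\epsilon,\delta}}a^{\epsilon_1k}b^{\epsilon_2k},
\]
where the factors are taken in increasing order of $k$.

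\begin{lemma}\label{L:example}
The words $w_{\epsilon,\delta}$ are a free basis of $C$, and $C$ has small cancellation.
\end{lemma}

\begin{proof}
A syllable of a reduced word is a maximal power of $a$ or $b$ in it. Call a syllable \emph{marked} if its length lies in $(m,2m]$. In a reduced product of the $w_{\epsilon,\delta}^{\pm1}$, the only possible change at a junction is that two syllables of different lengths $k,k'$ merge into one of length $|k-k'|$ or $k+k'$. The merged syllable is nontrivial, unmarked and shorter than $4m$. So the words are a free basis. Reading products cyclically, we also see that nontrivial elements of $C$ have cyclically reduced length at least $78m$. This gives (b) with $D=12m$.

Let $Y$ be the convex hull of the vertex set $C\subseteq T$. Every segment of $Y$ lies in a geodesic $[c,c']$ with $c,c'\in C$. A marked syllable of such a geodesic is determined up to translation by $C$ by its letter and its length, because this pair occurs just once in the basis. Now a segment of $Y\cap gY$ longer than $12m$ has at least four syllables. Its second and third are syllables of every geodesic containing it, and one of them, say $\sigma$, is marked. Then $g^{-1}\sigma=c\sigma$ for some $c\in C$. Segments have trivial stabilizers in $A$, so $g\in C$. This proves (a).
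\end{proof}

The theorem now follows from Lemmas \ref{L:RTF} and \ref{L:extend} below, which hold for every small cancellation subgroup.

\begin{proof}[Proof of Theorem \ref{T:nonLO}]
Define $\theta$ by $\theta(w_{\epsilon,\delta})=w_{\delta,\epsilon}^{-1}$, and let $G=A\ast_\theta A$. The cones of $A$ cover $A\setminus\{1\}$, since $A$ is bi-orderable. By Lemma \ref{L:extend} their traces are exactly the cones of $C$, which $\theta$ permutes. By Lemma \ref{L:RTF} and Corollary \ref{C:double}, the group $G$ is GTF.

Let $a',b'$ be the generators of the second copy of $A$. Given a left-ordering of $G$, choose $\epsilon$ and $\delta$ so that $a^{\epsilon_1}$, $b^{\epsilon_2}$, $(a')^{\delta_1}$ and $(b')^{\delta_2}$ are positive. Then $1=w_{\epsilon,\delta}(a,b)\,w_{\delta,\epsilon}(a',b')$ is a product of positive elements, a contradiction.
\end{proof}

\subsection{Relative torsion-freeness}

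\begin{lemma}\label{L:RTF}
A small cancellation subgroup $C$ is RTF in $A$.
\end{lemma}

\begin{proof}
Let $\pi\colon T\to Y$ be the nearest point projection, which commutes with $C$. For $g\notin C$, the subtree $\pi(gY)$ is either $Y\cap gY$ or a vertex, so its diameter is at most $D$.

We first show that if $g_1c_1\dotsm g_kc_k=1$ with $k\geq1$, $g_j\in A$ and $c_j\in C$, then
\begin{equation}\label{E:meet}
\pi(g_j^{-1}Y)\cap c_j\pi(g_{j+1}Y)\neq\emptyset\quad\text{for some $j$ modulo $k$}.
\end{equation}
The trees $Y_j=g_1c_1\dotsm g_{j-1}c_{j-1}g_jY$ form a cyclic sequence, and $(Y_{j-1},Y_j,Y_{j+1})$ is a translate of $(g_j^{-1}Y,Y,c_jg_{j+1}Y)$. If \eqref{E:meet} fails, then each $Y_j$ contains the midpoint $y_j$ of an edge that separates $Y_{j-1}$ from $Y_{j+1}$. So each $y_j$ lies strictly between $y_{j-1}$ and $y_{j+1}$. This is impossible for a $y_j$ farthest from the vertex $1$.

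Now suppose that $gc_1\dotsm gc_k=1$ with $g\notin C$. By \eqref{E:meet}, $\pi(g^{-1}Y)$ meets $\pi(cgY)$ for some $c\in C$. The element $cg$ satisfies a relation of the same form, so after replacing $g$ by $cg$ we may assume that $\pi(g^{-1}Y)$ meets $\pi(gY)$.

Let $\ell$ be the axis of $g$. By (a), $Y$ contains no ray of $\ell$, and in particular $g^n\notin C$ for $n\neq0$. So $\pi(\ell)$ is a segment $[x_-,x_+]$, possibly a point, which we orient in the direction of translation. Whether or not $\ell$ meets $Y$, we have
\[
x_\pm=\pi(g^{\pm n}x_\pm)\in\pi(g^{\pm n}Y)\qquad\text{for all }n\geq1.
\]
Taking $n=1$ gives $d(x_-,x_+)\leq2D$.

Since $A$ is torsion-free, not all the $c_j$ are trivial. Permuting the relation cyclically and collecting powers of $g$, we obtain $g^{n_1}c_1'\dotsm g^{n_r}c_r'=1$ with $r\geq1$, $n_j\geq1$ and $c_j'\in C\setminus\{1\}$. Now \eqref{E:meet} gives $d(x_-,c_j'x_+)\leq2D$ for some $j$. Hence $d(x_+,c_j'x_+)\leq4D$, contradicting (b).
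\end{proof}

\subsection{Extending cones}

\begin{lemma}\label{L:extend}
If $C$ has small cancellation and $Q$ is a cone of $C$, then $\NSS_A(Q)\cap C=Q$.
\end{lemma}

\begin{proof}
Suppose not, and take the least $n\geq1$ for which some $c\in C\setminus Q$ is a product of $A$-conjugates of $n$ elements $q_1,\dotsc,q_n\in Q$. Then $c\neq1$. Otherwise $n\geq2$, and $q_1^{-1}\in C\setminus Q$ would be such a product with $n-1$ factors.

The rose $R=A\backslash T$ is covered by $\widehat R=C\backslash T$, which contains the graph $\Gamma=C\backslash Y$. By (a), a reduced word longer than $D$ labels at most one path in $\Gamma$. Represent $c,q_1,\dotsc,q_n$ by immersed loops in $\Gamma$, which have length at least $6D$ by (b). Their projections to $R$ extend to a map $f\colon S\to R$ of a disc with $n$ holes. Make $f$ transverse to the midpoints of the two edges of $R$.

The preimage of these midpoints contains at least $3D(n+1)$ arcs. None cuts a disc off $S$, since an innermost such arc would join two consecutive, mutually inverse letters. By the usual Euler characteristic bound, disjoint essential arcs in $S$ fall into at most $\max\{1,-3\chi(S)\}\leq3n$ parallelism classes. So there are $D+1$ consecutive parallel arcs. At the two ends of this band, $\partial S$ traces paths in $\Gamma$ labelled by the same reduced word of length $D+1$. These paths coincide. Hence the two ends of an arc $\alpha$ of the band map to the same point of $\Gamma$.

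As $f$ is constant on $\alpha$, the given lift of $f|_{\partial S}$ to $\widehat R$ extends over $\alpha$, and then over a regular neighbourhood $S_0$ of $\partial S\cup\alpha$. Each circle of $\partial S_0$ now represents a conjugacy class of $C$. The regions of $S$ outside $S_0$ are copies of the components of $S$ cut along $\alpha$. Since $\alpha$ is essential, each is a disc with fewer than $n$ holes.

We finish as in Proposition \ref{P:circles}. Circles of $\partial S_0$ that surround no hole represent $1$. We show, working outwards, that all the others represent elements of $Q$. This holds for the inner circles of $\partial S$. For any other such circle, consider the region immediately inside it. If this is a component of $S_0$, the circle represents a nonempty product of $C$-conjugates of elements of $Q$, which lies in $Q$. If not, it represents an element of $C$ that is a nonempty product of fewer than $n$ conjugates in $A$ of elements of $Q$, and this lies in $Q$ by the choice of $n$. On reaching the outer circle we obtain $c\in Q$, a contradiction.
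\end{proof}

\end{document}
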